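\documentclass[a4paper,UKenglish]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\aut}[1]{{\mathcal #1}}
\newcommand{\pres}[1]{\langle{#1}\rangle}
\newcommand{\dual}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Free on One Side, Rigid on the Other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct bireversible Mealy automata which generate a free group, while
their duals generate infinite groups with Kazhdan's property~(T). These
automata and their duals are minimal and connected. This gives a negative
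answer to a question of Bondarenko and Kivva, who asked whether virtual
freeness is preserved by duality.
\end{abstract}

\section*{}

Bireversible automata were introduced by Macedo\'nska, Nekrashevych and
Sushchansky to describe the commensurator of a free group in the automorphism
group of its Cayley tree~\cite{MNS}. Such an automaton generates two groups:
its own, and that of its dual, obtained by exchanging states and letters. In the
classical examples the two groups look alike. Glasner and Mozes obtained free
groups from lattices in products of two trees, and Kazhdan groups from lattices
in products of two buildings of type~$\tilde A_2$~\cite{GM}. The automaton of
Bondarenko, D'Angeli and Rodaro generates the lamplighter group $\Z/3\wr\Z$ on
both sides~\cite{BDR}.

Bondarenko and Kivva asked whether the group generated by a bireversible
automaton is virtually free if and only if the group generated by its dual is
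\cite[Question~1]{BK}. Recently Caprace and Vast showed that the two groups can
have different finiteness lengths~\cite{CV}; in their examples both groups are
solvable and neither is virtually free.

We answer this question negatively (the other parts of Question~1 of~\cite{BK}
are not treated here). If the dual is allowed to be disconnected, a
counterexample is easily obtained by merging two automata, so the real issue is
the case where the automaton and its dual are both minimal and connected. We
show that even then a free group can face a group with property~(T). Moreover
the free group can be kept fixed and the number of states bounded, while the
dual group contains free abelian groups of arbitrarily large rank.

The tools are classical. The passage from a lattice to an automaton is due to
Glasner and Mozes~\cite{GM}. The unitary group we use, whose local rank is one
or two according to the prime, was studied by Evra and Parzanchevski, who found
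congruence subgroups acting simply transitively on the hyperspecial vertices of
its buildings~\cite{EP}. On the rank one side we replace the congruence subgroup
by a free subgroup, built with a method found in Serre's book~\cite{Serre}.

Section~\ref{sec-basic} recalls how an exact factorization of a group gives an
automaton. Section~\ref{sec-unitary} constructs the factorization we need, and
Section~\ref{sec-main} contains the main theorem.

\section{Basic notions}\label{sec-basic}

\subsection{Mealy automata and their duals}

A \emph{Mealy automaton} $\aut A=(Q,\Sigma,\delta,\rho)$ consists of a finite
state set~$Q$, a finite alphabet~$\Sigma$, and maps $\delta_s\colon Q\to Q$ for
$s\in\Sigma$ and $\rho_q\colon\Sigma\to\Sigma$ for $q\in Q$. Its transitions are
\[q\xrightarrow{\ s\,|\,\rho_q(s)\ }\delta_s(q)\:.\]
The maps extend to words by
\[\rho_q(s\mathbf w)=\rho_q(s)\,\rho_{\delta_s(q)}(\mathbf w)
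\qquad\text{and}\qquad
\delta_s(q\mathbf u)=\delta_s(q)\,\delta_{\rho_q(s)}(\mathbf u)\:.\]
The \emph{dual} of $\aut A$ is $\dual\aut A=(\Sigma,Q,\rho,\delta)$.

The automaton is \emph{bireversible} if every $\rho_q$ permutes~$\Sigma$, every
$\delta_s$ permutes~$Q$, and the map $(q,s)\mapsto(\rho_q(s),\delta_s(q))$ is a
bijection from $Q\times\Sigma$ to $\Sigma\times Q$. Its dual is then
bireversible too. We write $\pres{\aut A}$ for the group of permutations of
$\Sigma^*$ generated by the~$\rho_q$, so that $\pres{\dual\aut A}$ is the group
of permutations of $Q^*$ generated by the~$\delta_s$. A bireversible automaton
is \emph{connected} if the $\delta_s$ generate a transitive group on~$Q$, and
\emph{minimal} if distinct states act differently on~$\Sigma^*$.

Here is the disconnected counterexample announced above.

\begin{proposition}\label{prop-merge}
Let $K$ be a group generated by a bireversible automaton. There is a
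bireversible automaton $\aut A$ whose states freely generate a free group and
such that $K$ embeds in $\pres{\dual\aut A}$.
\end{proposition}

\begin{proof}
Write $K=\pres{\dual\aut B}$, where $\aut B$ is bireversible with state set~$Q$
and alphabet~$\Sigma$. Adding states with only loops $s|s$ does not change $K$
up to isomorphism, so we may assume that $|Q|$ is odd and at least~$3$.
By~\cite{VV} there is then a bireversible automaton $\aut F$ with state set~$Q$
and alphabet $\{0,1\}$ whose states freely generate a free group.

Let $\aut A$ have state set~$Q$, alphabet $\Sigma\sqcup\{0,1\}$, and the
transitions of both $\aut B$ and~$\aut F$. It is bireversible. Its states are
freely independent because their restrictions to $\{0,1\}^*$ are. The letters
of $\Sigma$ act on $Q^*$ as they do in~$\aut B$, so they generate~$K$.
\end{proof}

The Aleshin automaton and the automaton of~\cite{BDR} give in this way a
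counterexample with three states and five letters.

\subsection{Automata from exact factorizations}

An \emph{exact factorization} of a group $\Gamma$ is a pair of subgroups $A,B$
with $\Gamma=AB$ and $A\cap B=1$. Then also $\Gamma=BA$, so for $a\in A$ and
$b\in B$ there are unique elements $a\cdot b\in B$ and $a^b\in A$ such that
\[ab=(a\cdot b)\,a^b\:.\]
This defines a left action of $A$ on~$B$, which is the action on $\Gamma/A$, and
a right action of $B$ on~$A$, which is the action on $B\backslash\Gamma$. If $A$
and $B$ are \emph{commensurated}, that is, commensurable with all their
conjugates in~$\Gamma$, then both actions have finite orbits.

\begin{lemma}\label{lem-subgroup}
Let $\Gamma=AB$ be an exact factorization. If $Q\subseteq A$ is $B$-invariant,
then $\pres Q B$ is a subgroup. If $\Sigma\subseteq B$ is $A$-invariant, then
$A\pres\Sigma$ is a subgroup.
\end{lemma}

\begin{proof}
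By invariance, $QB\subseteq BQ$. For $q\in Q$ and $b\in B$ we have
$q^{-1}(q\cdot b)=b\,(q^b)^{-1}$, and $b\mapsto q\cdot b$ permutes~$B$; hence
$Q^{-1}B\subseteq BQ^{-1}$. So $\pres QB\subseteq B\pres Q$, and taking inverses
gives equality. The second assertion is symmetric.
\end{proof}

The next statement is a version of the construction of~\cite{GM}; see
also~\cite{BK,Fr}.

\begin{proposition}\label{prop-automaton}
Let $\Gamma=AB$ be an exact factorization in which both actions have finite
orbits. Let $Q$ be a finite $B$-invariant generating set of~$A$, and $\Sigma$ a
finite $A$-invariant generating set of~$B$. Suppose that no non-trivial element
of $\Gamma$ centralizes a finite index subgroup of $A$ or of~$B$. Then the
formulas
\[\rho_q(s)=q\cdot s\:,\qquad \delta_s(q)=q^s\]
define a bireversible automaton~$\aut A$, with $\pres{\aut A}\cong A$ and
$\pres{\dual\aut A}\cong B$. Both $\aut A$ and $\dual\aut A$ are minimal. If $Q$
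and $\Sigma$ are single orbits, both are connected.
\end{proposition}

\begin{proof}
The maps $\rho_q$ and $\delta_s$ are permutations because they come from group
actions. The pair $(\rho_q(s),\delta_s(q))$ determines the product~$qs$, hence
the pair $(q,s)$. So $\aut A$ is bireversible.

For $a\in A$ and a word $s_1\cdots s_n$ over~$\Sigma$, put $a_0=a$ and define
$t_j\in\Sigma$ and $a_j\in A$ by $a_{j-1}s_j=t_ja_j$. Sending $s_1\cdots s_n$ to
$t_1\cdots t_n$ defines a left action of $A$ on~$\Sigma^*$, in which each
$q\in Q$ acts as~$\rho_q$. Suppose that $a$ acts trivially, and let $\Omega$ be
the set of all the $a_j$ obtained from all words. This set lies in the $B$-orbit
of~$a$, so it is finite. Since always $t_j=s_j$, we have
$s^{-1}\Omega s\subseteq\Omega$ for every $s\in\Sigma$, and equality holds by
finiteness. Hence $B$ permutes $\Omega$ by conjugation, and $a$ centralizes a
finite index subgroup of~$B$. So $a=1$, and $\pres{\aut A}\cong A$.

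In the same way, for $b\in B$ and a word $q_1\cdots q_n$ over~$Q$, put $b_0=b$
and $q_jb_{j-1}=b_jr_j$. Sending $q_1\cdots q_n$ to $r_1\cdots r_n$ defines a
right action of $B$ on~$Q^*$, in which each $s\in\Sigma$ acts as~$\delta_s$. If
$b$ acts trivially, then the $b_j$ form a finite set normalized by~$A$, so
$b=1$. Thus $\pres{\dual\aut A}$ is anti-isomorphic, hence isomorphic, to~$B$.

Minimality follows from the faithfulness of the two actions. The last assertion
holds because $\Sigma$ generates $B$ and $Q$ generates~$A$.
\end{proof}

\section{A factorization of a unitary group}\label{sec-unitary}

\subsection{The group and its completions}

Let $\cO=\Z[i]$. For a commutative ring~$R$, put
\[G(R)=\{g\in\SL_3(\cO\otimes R)\mid g^*g=1\}\:,\]
where $g^*$ is the conjugate transpose. This defines a simply connected,
absolutely almost simple algebraic group over~$\Q$, and $G(\mathbb R)$ is
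compact. We write $\Lambda_n=G(\Z[1/n])$.

From now on $m>1$ is a product of distinct primes congruent to~$1$ modulo~$4$,
and
\[\Gamma=\Lambda_{3m}\:,\qquad G_m=\prod_{p\mid m}G(\Q_p)\:,\qquad
U_m=\prod_{p\mid m}G(\Z_p)\:.\]
We have $\Lambda_m=\Gamma\cap G(\Z_3)$ and $\Lambda_3=\Gamma\cap U_m$. Compact
open subgroups are commensurated, so $\Lambda_m$ and $\Lambda_3$ are
commensurated in~$\Gamma$.

We use the following known facts.
\begin{enumerate}
\item[(F1)] For $p\mid m$ we have $G(\Q_p)\cong\SL_3(\Q_p)$. The group $G(\Q_3)$
acts without inversion and with compact open stabilizers on a bipartite
tree~$T$, whose vertices have degrees $28$ and~$4$. It is transitive on the
vertices of each degree, and $G(\Z_3)$ is the stabilizer of a vertex~$x_0$ of
degree~$28$~\cite{Tits}.
\item[(F2)] The groups $\Lambda_3$ and $\Lambda_m$ are cocompact lattices in
$G(\Q_3)$ and $G_m$ respectively \cite[Chapter~5]{PR}.
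\item[(F3)] (Strong approximation.) The group $\Lambda_m$ is dense in $G(\Z_3)$,
and $\Lambda_3$ is dense in~$U_m$ \cite[Theorem~7.12]{PR}.
\item[(F4)] (Tits.) If $\ell$ is a prime dividing~$3m$, every proper open
subgroup of $G(\Q_\ell)$ is compact. This is proved in~\cite{Prasad} for the
subgroup generated by unipotent elements, which here is the whole group
\cite[Theorem~7.6]{PR}.
\item[(F5)] (Kazhdan.) Every lattice in $G_m$ has property~(T)
\cite[Chapter~1]{BHV}.
\end{enumerate}

For $p\mid m$ write $p=\pi_p\bar\pi_p$ with $\pi_p\in\cO$, and put
\[z_p=\pi_p/\bar\pi_p\:,\qquad z=\prod_{p\mid m}z_p\:,\qquad
b=\operatorname{diag}(z,z^{-1},1)\in\Lambda_m\:.\]
Since $z$ has non-zero valuation at~$\pi_p$, the powers of $b$ are unbounded in
every factor $G(\Q_p)$ of~$G_m$.

\begin{lemma}\label{lem-dense}
Let $H$ be a subgroup of~$\Gamma$.
\begin{enumerate}
\item[(a)] If $H$ contains a finite index subgroup of $\Lambda_m$ and an element
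of $\Lambda_3$ of infinite order, then $H$ is dense in $G(\Q_3)$.
\item[(b)] If $H$ contains a finite index subgroup of $\Lambda_3$ and the
element~$b$, then $H$ is dense in~$G_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the closure $\bar H$ is open by~(F3). In case~(a) it contains an
infinite discrete subgroup by~(F2), so (F4) applies.

In case~(b), let $p\mid m$. The subgroup $C=\bar H\cap G(\Q_p)$ is open in
$G(\Q_p)$ and normalized by the $p$-component of~$b$. Its normalizer is thus
open and not compact, so $C$ is normal in $G(\Q_p)$ by~(F4). A normal subgroup
of $\SL_3(\Q_p)$ is central or the whole group, hence $C=G(\Q_p)$.
\end{proof}

\begin{lemma}\label{lem-centralizer}
An element of $\Gamma$ which centralizes a finite index subgroup of $\Lambda_3$
or of $\Lambda_m$ is trivial.
\end{lemma}

\begin{proof}
By~(F3), such an element centralizes an open subgroup of some $G(\Q_\ell)$, and
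hence its Lie algebra. This Lie algebra contains the skew-Hermitian matrices of
trace zero over~$\Q(i)$, which span $\mathfrak{sl}_3(\Q(i))$. So the element is
a scalar matrix of determinant~$1$, and the only cube root of unity in $\Q(i)$
is~$1$.
\end{proof}

\subsection{A first factorization}

The next lemma expresses the known fact that the standard Hermitian lattice
$\cO^3$ has class number one.

\begin{lemma}\label{lem-factor}
We have $\Gamma=\Lambda_3\Lambda_m$, and $\Lambda_3\cap\Lambda_m=\Lambda_1$ has
order~$96$.
\end{lemma}

\begin{proof}
The group $\Lambda_1$ consists of the monomial matrices of determinant~$1$ whose
non-zero entries are powers of~$i$. There are $4^3\cdot6/4=96$ of them.

Let $h$ be the standard Hermitian form on $\Q(i)^3$ and let $L_0=\cO^3$. Given
$\gamma\in\Gamma$, put
\[L=\gamma\,\cO[1/m]^3\cap\cO[1/3]^3\:.\]
This is an $\cO$-lattice with $L\otimes\Z_3=\gamma(L_0\otimes\Z_3)$, and with
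$L\otimes\Z_\ell=L_0\otimes\Z_\ell$ for every prime $\ell\neq3$. So $L$ is
self-dual for~$h$. Being stable under multiplication by~$i$, it is also
self-dual for the real part of~$h$.

A positive definite unimodular $\Z$-lattice of rank at most~$7$ has an
orthonormal basis~\cite{MH}. Hence $L$ has exactly twelve vectors of norm~$1$,
namely the vectors of such a basis and their opposites. They form three orbits
under multiplication by~$i$; choose representatives $v_1,v_2,v_3$. Up to signs,
the vectors $v_j$ and $iv_j$ are the orthonormal $\Z$-basis, so $v_1,v_2,v_3$ is
an $\cO$-basis of $L$ which is orthonormal for~$h$.

The matrix $a$ with columns $v_1,v_2,v_3$ is unitary, has entries in $\cO[1/3]$,
and satisfies $aL_0=L$. Its determinant is an element of $\cO[1/3]$ of
modulus~$1$. As $3$ is prime in~$\cO$, it is a power of~$i$, and rescaling $v_1$
makes it equal to~$1$. Then $a\in\Lambda_3$. The element $a^{-1}\gamma$ of
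$\Gamma$ preserves $L_0\otimes\Z_3$, so it belongs to~$\Lambda_m$.
\end{proof}

\subsection{A free complement}

To make this factorization exact, we look for a complement of $\Lambda_1$
in~$\Lambda_3$. A free one exists because of the following bound.

\begin{lemma}\label{lem-finite}
The order of every finite subgroup of $\Lambda_3$ divides~$96$.
\end{lemma}

\begin{proof}
Let $F$ be such a subgroup. Reduction modulo $1+i$ sends $F$ to a group of
matrices $g$ over $\F_2$ with $g^{\mathsf T}g=1$. The columns of such a matrix
have odd weight and are pairwise orthogonal. Since $(1,1,1)$ is orthogonal to no
vector of odd weight, $g$ is a permutation matrix. The kernel of the reduction
lies in a pro-$2$ group. Hence $|F|=2^\alpha3^\beta$ with $\beta\leq1$.

The kernel of reduction modulo $2+i$ lies in a pro-$5$ group, so $F$ embeds in
$\SL_3(\F_5)$. This group has order $2^5\cdot3\cdot5^3\cdot31$, so
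$\alpha\leq5$.
\end{proof}

\begin{proposition}\label{prop-free}
There is a subgroup $A$ of~$\Lambda_3$, independent of~$m$, such that:
\begin{enumerate}
\item[(a)] $\Lambda_3=A\Lambda_1$ and $A\cap\Lambda_1=1$;
\item[(b)] $A$ acts freely on~$T$, and transitively on its vertices of
degree~$28$;
\item[(c)] $A$ is free of rank~$21$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow \cite[II.2.6]{Serre}. By (F1) and~(F2), $\Lambda_3$ is the fundamental
group of a finite graph of finite groups. By Lemma~\ref{lem-finite}, their
orders divide~$96$.

Let $X$ be a set with $96$ elements. A group whose order divides $96$ has a free
action on~$X$, and any two such actions are conjugate by a permutation of~$X$.
Consequently a free action of one of its subgroups extends to a free action of
the group. Going along a maximal subtree of the graph, we choose free actions of
the vertex groups which agree on the edge groups of this subtree. For each
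remaining edge, the two resulting actions of the edge group are free, so some
permutation conjugates one to the other; we assign it to the corresponding
stable letter. This defines an action of $\Lambda_3$ on~$X$, in which the
stabilizer of every vertex of $T$ acts freely.

Let $A$ be the stabilizer of a point of~$X$. It meets every vertex stabilizer
trivially, so it acts freely on $T$ and is a free group. The stabilizer
$\Lambda_1$ of~$x_0$ has order~$96$, so it is simply transitive on~$X$. This
gives~(a).

By Lemma~\ref{lem-factor}, $\Gamma=A\Lambda_m$. By Lemma~\ref{lem-dense}(a),
$\Gamma$ is dense in $G(\Q_3)$, hence transitive on the vertices of degree~$28$.
Since $\Lambda_m$ fixes~$x_0$, this gives~(b). The quotient graph
$A\backslash T$ therefore has one vertex of degree~$28$, $28$ edges, and seven
vertices of degree~$4$. Its fundamental group has rank $28-8+1=21$.
\end{proof}

\section{Main result}\label{sec-main}

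\begin{theorem}\label{thm-main}
Let $m$ be a product of $r\geq1$ distinct primes congruent to~$1$ modulo~$4$.
There is a bireversible automaton $\aut A$ with at most $84$ states such that:
\begin{enumerate}
\item[(a)] $\aut A$ and $\dual\aut A$ are minimal and connected;
\item[(b)] $\pres{\aut A}$ is a free group of rank~$21$;
\item[(c)] $\pres{\dual\aut A}$ is isomorphic to a finite index subgroup of
$\SU_3(\Z[i][1/m])$. In particular it has property~(T) and contains~$\Z^{2r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be given by Proposition~\ref{prop-free}, and let $B=\Lambda_m$. By
Lemma~\ref{lem-factor},
\[\Gamma=A\Lambda_1B=AB\qquad\text{and}\qquad A\cap B=A\cap\Lambda_1=1\:.\]
The subgroup $B$ is commensurated, and so is~$A$, which has finite index
in~$\Lambda_3$. We thus have an exact factorization in which both actions have
finite orbits.

We first choose the alphabet. Let $\Sigma$ be the $A$-orbit of the element~$b$,
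and let $B_0=\pres\Sigma$. By Lemma~\ref{lem-subgroup}, $\Gamma_0=AB_0$ is a
subgroup, and by Lemma~\ref{lem-dense}(b) it is dense in~$G_m$. So for each
$\gamma\in\Gamma$ there is $\gamma_0\in\Gamma_0$ with
$\gamma_0^{-1}\gamma\in\Gamma\cap U_m=\Lambda_3$. It follows that
\[\Gamma=\Gamma_0\Lambda_3=\Gamma_0\Lambda_1\:.\]
Hence $\Gamma_0$ has finite index in~$\Gamma$, and $B_0=\Gamma_0\cap B$ has
finite index in~$B$. By uniqueness of the decompositions, the two actions
attached to the exact factorization $\Gamma_0=AB_0$ are restrictions of the
previous ones.

We now choose the states. Take $g\in A$ with $d(x_0,gx_0)=2$ in~$T$, and let $Q$
be the $B_0$-orbit of~$g$. Each element of $Q$ lies in $BgB$, so it moves $x_0$
by~$2$. There are $28\cdot3=84$ vertices at distance~$2$ from~$x_0$ and $A$ acts
freely, so $|Q|\leq84$.

By Lemma~\ref{lem-subgroup} applied to~$\Gamma_0$, the set $\pres QB_0$ is a
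subgroup. The element $g$ has infinite order, so this subgroup is dense in
$G(\Q_3)$ by Lemma~\ref{lem-dense}(a). It is therefore transitive on the
vertices of degree~$28$. As $B_0$ fixes~$x_0$, the group $\pres Q$ is already
transitive on them. Since $A$ acts freely, $\pres Q=A$.

So $Q$ is a $B_0$-orbit generating~$A$, and $\Sigma$ is an $A$-orbit
generating~$B_0$. By Lemma~\ref{lem-centralizer}, the factorization
$\Gamma_0=AB_0$ satisfies the hypotheses of Proposition~\ref{prop-automaton}. We
obtain a bireversible automaton $\aut A$ satisfying~(a), with
$\pres{\aut A}\cong A$ and $\pres{\dual\aut A}\cong B_0$.

The group $B_0$ is a lattice in~$G_m$, so it has property~(T) by~(F5). Finally,
the numbers $z_p$ generate a free abelian group of rank~$r$, as their valuations
show. The matrices $\operatorname{diag}(u,v,(uv)^{-1})$, with $u$ and $v$ in
this group, form a copy of $\Z^{2r}$ in~$B$, and $B_0$ contains a finite index
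subgroup of it.
\end{proof}

A group containing $\Z^2$ is neither virtually free nor hyperbolic, and a
non-trivial free group does not have property~(T). Applying
Theorem~\ref{thm-main} to $\aut A$ and to its dual, we obtain the answer to the
question of Bondarenko and Kivva.

\begin{corollary}
None of the following properties passes in general from the group generated by a
bireversible automaton to the group generated by its dual: being virtually free,
being hyperbolic, having property~(T). This remains true if the automaton and
its dual are required to be minimal and connected.
\end{corollary}

\end{document}
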